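\documentclass[fleqn,12pt]{article}
\usepackage{amsmath,amssymb,slashed}
\numberwithin{equation}{section}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\CF}{{\cal F}}
\newcommand{\CE}{{\cal E}}
\newcommand{\CD}{{\cal D}}
\newcommand{\td}{\tilde d}
\newcommand{\dd}{\partial}
\newcommand{\osl}{\slashed{\omega}}
\newcommand{\Dsl}{\slashed{D}}
\newcommand{\Gsl}{\slashed{G}}

\begin{document}

\begin{center}
{\bf\Large Kaluza-Klein Spectra of Warped Brane Geometries}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We reduce the linearized field equations of type II supergravity around
extremal D$p$-brane geometries, $0\le p\le5$, to a single equation
$\Delta\Psi=m\,\CF\,\Psi+m^2H\,\Psi$. The transverse space may be any
Ricci-flat manifold, the branes may be distributed arbitrarily, and a harmonic
three-form flux may be present. Here $\Delta$ is the Laplacian of the unwarped
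metric, $H$ is the warp factor and $\CF$ is an explicit Hermitian matrix, linear
in the flux. The equation describes all $128+128$ bosonic and fermionic degrees
of freedom at any non-zero worldvolume mass $m$, with no constraints or gauge
freedom left over.

For flat transverse space without flux, every mode obeys the wave equation of a
minimally coupled scalar. The known spectra of the supergravity duals of matrix
string theory follow as the special case of coincident strings. For branes at
the tip of a cone we obtain the bosonic Kaluza-Klein towers on warped
$AdS_{p+2}\times Z$ for every Einstein manifold $Z$, and a sharp stability
bound. With flux, the equation applies to all massive modes of the
Klebanov-Strassler solution and of warped Calabi-Yau backgrounds with constant
dilaton.
\end{abstract}

\tableofcontents

\section{Introduction}

The domain wall/QFT correspondence \cite{IMSY,BST} relates supergravity near a
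stack of D$p$-branes to the gauge theory on their worldvolume. Its basic datum
is the Kaluza-Klein (KK) spectrum, which lists the operators visible in
supergravity and fixes their two-point functions. For the strings underlying
matrix string theory this spectrum was found by Morales and Samtleben \cite{MS}.
They expanded the type I and type II equations around warped $AdS_3\times S^7$
in sphere harmonics and diagonalized the bosonic equations sector by sector. Some
modes were treated only at zero momentum, and the fermions were inferred from
the multiplet structure.

For coincident branes in flat space much more is now known. Besides the
conformal case \cite{KRN}, there are explicit computations for D0-branes
\cite{SY} and D-instantons \cite{GLM}. Biggs and Maldacena \cite{BM} obtained the
bosonic dimensions on spheres for general $p$ from a scaling argument. Away from
these symmetric configurations the results are partial. On the Coulomb branch
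one has studied special modes, mainly the minimally coupled scalar \cite{Coul}.
Spectra on general Einstein manifolds are classical for Freund-Rubin vacua
\cite{DNP}, while a systematic KK analysis of scale-covariant backgrounds, which
include D$p$-branes on cones, was recently posed as a problem in \cite{BBG}. With
three-form flux, the linearized equations have been studied in \cite{GM}, and
solved for Poincar\'e invariant perturbations of conical throats in \cite{GMS}.
Massive modes of the Klebanov-Strassler solution have been worked out in
particular symmetry sectors \cite{BHM,BDKS,DMS}.

In this paper we treat these backgrounds together, for all spins and without any
assumption of transverse symmetry. The method has two steps. A fluctuation of
non-zero mass has a rest frame, in which it does not depend on the spatial
directions of the brane. We may therefore T-dualize background and fluctuation
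along all these directions and lift to eleven dimensions, where the background
becomes a gravitational wave. The worldvolume time turns into the covariantly
constant null direction of the wave, and the mass into a light-cone momentum.
Light-cone gauge then solves all constraints algebraically.

Each ingredient has been used before. The wave description of D0-branes
underlies \cite{SY,BM}, and a duality between waves and warped flux backgrounds
appears in \cite{BBS}. Light-cone gauge was applied to supergravity on the
maximally supersymmetric plane waves in \cite{MT,KY}. To our knowledge, the
resulting master equation (\ref{master}) for general warped brane geometries is
new, and so is its application to non-conformal branes on general cones.

Section~2 describes the backgrounds, states the master equation and carries out
the duality. Section~3 derives the equation in eleven dimensions. In Section~4 we
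apply it to flat space and to cones, and in Section~5 to type IIA and type I
strings. Section~6 concerns backgrounds with flux and contains a test against
known Klebanov-Strassler equations. Section~7 lists what remains open. A second
test is given in the appendix.

\section{Warped Ricci-flat geometries}

\subsection{Backgrounds}

Let $X$ be a Ricci-flat Riemannian manifold of dimension $9-p$, with
$0\le p\le5$. Let $\omega$ be a three-form and $H$ a positive function on $X$,
subject to
\begin{equation}
d\omega=d{*}\omega=0\;,\qquad
\nabla^2H=-|\omega|^2\equiv-\tfrac16\,\omega_{ijk}\omega^{ijk}\;.
\label{bgeq}
\end{equation}
Brane sources, if present, are removed from $X$. We consider the type II
solutions with string frame fields
\begin{align}
ds^2&=H^{-1/2}(-dt^2+dx^adx^a)+H^{1/2}ds^2_X\;,\qquad
e^{\phi}=H^{(3-p)/4}\;,\qquad dB=\omega\;,\nonumber\\
F_{p+2}&=\pm\,{\rm vol}_{p+1}\wedge dH^{-1}\;,\qquad
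F_{p+4}=\pm H^{-1}\,{\rm vol}_{p+1}\wedge\omega\;,
\label{brane}
\end{align}
where $a=1,\dots,p$. The RR forms are completed by their Hodge duals, and their
signs are those produced by the duality of Section~2.3.

For $\omega=0$ these are the extremal D$p$-branes, with or without the
near horizon limit. The type IIB background of \cite{MS} has $p=1$, $X=\bbR^8$
and $H\propto r^{-6}$. For $\omega\ne0$ they are fractional branes \cite{CLP}. At
$p=3$ one has $F_3=\pm*_X\omega$, which is the imaginary self-dual flux of
\cite{KS,GKP}.

\subsection{The master equation}

Set $Y=X\times\bbR^p$, with the unwarped product metric $g_{ij}$. From now on
$i,j,\dots$ run over the nine directions of $Y$, and $\gamma^i$ are Hermitian
$16\times16$ gamma matrices. The variable of the master equation is
\begin{equation}
\Psi=(\Phi_{ij},\,A_{ijk},\,\psi_i)\;,\qquad
\Phi^i{}_i=0\;,\qquad\gamma^i\psi_i=0\;.
\end{equation}
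It consists of a symmetric tensor, a three-form and a vector-spinor, in the
${\bf44}+{\bf84}+{\bf128}$ of $SO(9)$, and depends only on the coordinates of
$X$. The Laplacian acts by
\begin{equation}
\Delta\Phi_{ij}=-\nabla^2\Phi_{ij}-2R_{ikjl}\Phi^{kl}\;,\qquad
\Delta A=(dd^\dagger+d^\dagger d)A\;,\qquad
\Delta\psi_i=-\Dsl^2\psi_i\;,
\end{equation}
with $\Dsl=\gamma^j\nabla_j$. The flux acts by
\begin{align}
(\CF\Psi)_{ij}&=i\,A_{kl(i}\,\omega_{j)}{}^{kl}-\tfrac{2i}3\,\sigma\,g_{ij}\;,
\nonumber\\
(\CF\Psi)_{ijk}&=-i\,(\Phi\cdot\omega)_{ijk}+i\,[*_Y(\omega\wedge A)]_{ijk}\;,
\nonumber\\
(\CF\Psi)_{i}&=-i\left(\tfrac12\,\osl\,\psi_i+\omega_{ijk}\gamma^j\psi^k
-\tfrac13\,\gamma_i\,\zeta\right)\;,
\label{flux}
\end{align}
where
\begin{align}
\sigma&=\tfrac16\,\omega^{ijk}A_{ijk}\;,\qquad
(\Phi\cdot\omega)_{ijk}=\Phi_i{}^l\omega_{ljk}+\Phi_j{}^l\omega_{ilk}
+\Phi_k{}^l\omega_{ijl}\;,\nonumber\\
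\osl&=\tfrac16\,\omega_{ijk}\gamma^{ijk}\;,\qquad
\zeta=\tfrac12\,\omega_{ijk}\gamma^{jk}\psi^i\;.
\end{align}
Both operators preserve the two trace conditions. The matrix $\CF$ is Hermitian
for the norm
$\frac12\bar\Phi^{ij}\Phi_{ij}+\frac16\bar A^{ijk}A_{ijk}+\psi^{i\dagger}\psi_i$.

Our main result is the following. {\em Fix a worldvolume momentum $q$ with
$m^2=-q^2\neq0$. The solutions of linearized type II supergravity around
(\ref{brane}) that are proportional to $e^{iq\cdot x}$, modulo gauge
transformations of the same form, are in one-to-one correspondence with the
solutions of}
\begin{equation}
\Delta\Psi=m\,\CF\,\Psi+m^2H\,\Psi\;.
\label{master}
\end{equation}
Here $m$ may be complex, so spacelike momenta are included. The correspondence is
given in both directions by differential operators on $X$. It therefore holds on
any open set and preserves smoothness. No derivative of $H$ or $\omega$ appears
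in (\ref{master}).

\subsection{Duality to a gravitational wave}

The linearized equations are Lorentz covariant and polynomial in $q$. They are
therefore covariant under the complexified Lorentz group, which for $p\ge1$ is
transitive on each quadric $q^2=-m^2\ne0$. We may thus take all fluctuations
proportional to $e^{-imt}$ and independent of the $x^a$.

We use two standard facts about the two-derivative theories \cite{BHO,Hassan}.
First, solutions of type IIA and type IIB supergravity that are independent of a
spacelike coordinate are mapped into each other by the T-duality rules. Second,
solutions of type IIA are the solutions of eleven-dimensional supergravity that
are independent of a spacelike coordinate $u$. Both maps are invertible local
field redefinitions, include the fermions, and respect gauge equivalence. Their
linearizations thus identify the fluctuations that are independent of the
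coordinates involved.

Now consider the wave \cite{Hull}
\begin{equation}
ds_{11}^2=-2\,dt\,du+H\,du^2+ds_Y^2\;,\qquad G=du\wedge\omega\;.
\label{wave}
\end{equation}
Its field equations are (\ref{bgeq}), since $R_{uu}=-\frac12\nabla^2H$. Writing
the metric as $H(du-H^{-1}dt)^2-H^{-1}dt^2+ds_Y^2$, we read off the type IIA
fields
\begin{align}
ds^2&=-H^{-1/2}dt^2+H^{1/2}ds_Y^2\;,\qquad e^\phi=H^{3/4}\;,\qquad dB=\omega\;,
\nonumber\\
F_2&=\pm\,dt\wedge dH^{-1}\;,\qquad F_4=\pm H^{-1}dt\wedge\omega\;.
\end{align}
A T-duality along $x^a$ inverts $g_{aa}=H^{1/2}$, multiplies $e^\phi$ by
$H^{-1/4}$ and adds a leg $dx^a$ to these RR forms. After $p$ steps we arrive at
(\ref{brane}).

It remains to classify the fluctuations of (\ref{wave}) that are proportional to
$e^{-imt}$ and independent of $u$ and $x^a$. The rotations of $\bbR^p\subset Y$
form the little group of $q$, so the $\bbR^p$ indices of $\Psi$ give the
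worldvolume spin.

\section{Eleven-dimensional supergravity on the wave}

\subsection{Equations of motion and light-cone gauge}

The bosonic equations are
\begin{equation}
R_{MN}=S_{MN}\equiv\tfrac1{12}\,G_{MPQR}G_N{}^{PQR}-\tfrac1{144}\,g_{MN}G^2\;,
\qquad d{*}G+\tfrac12\,G\wedge G=0\;.
\end{equation}
In the background, $g^{tu}=-1$, $g^{tt}=-H$ and $g^{uu}=0$. Apart from those of
$Y$, the only Christoffel symbols are
\begin{equation}
\Gamma^t_{ui}=-\tfrac12\,\dd_iH\;,\qquad\Gamma^i_{uu}=-\tfrac12\,\dd^iH\;.
\label{chr}
\end{equation}
In particular $\dd_t$ is null and covariantly constant.

Let $h=\delta g$ and $dc=\delta G$. A diffeomorphism acts by
$\delta h_{tM}=-im\,\xi_M+\dd_M\xi_t$. The condition $h_{tM}=0$ therefore
determines first $\xi_t$ and then the other components, uniquely. Next,
$c\to c+d(\iota_tc/im)$ sets $\iota_tc=0$. No freedom remains, because an exact
form $e$ with $\iota_te=0$ satisfies $-im\,e=(d\iota_t+\iota_td)e=0$. Each gauge
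orbit thus has exactly one representative of the form
\begin{equation}
h=\Phi_{ij}\,dy^idy^j+2\chi_i\,du\,dy^i+\kappa\,du^2\;,\qquad
c=A+du\wedge\beta\;,
\label{lc}
\end{equation}
with $A$ and $\beta$ forms on $Y$. Note that $h^{uM}=0$.

\subsection{Metric fluctuations}

We start with the source. The background flux with raised indices has
components $G^{tijk}=-\omega^{ijk}$, $G_j{}^{tkl}=\omega_j{}^{kl}$ and
$G_u{}^{ijk}=\omega^{ijk}$, while $\delta G_{tijk}=-imA_{ijk}$. Since
$h^{uM}=0$, the variation of the inverse metrics contributes neither to $G^2$
nor to the components $S_{tM}$, $S_{ij}$. Hence $\delta(G^2)=48\,im\,\sigma$ and
\begin{equation}
\delta S_{tt}=\delta S_{ti}=0\;,\qquad
\delta S_{tu}=-\tfrac{im}6\,\sigma\;,\qquad
\delta S_{ij}=\tfrac{im}2\,A_{kl(i}\,\omega_{j)}{}^{kl}
-\tfrac{im}3\,\sigma\,g_{ij}\;.
\label{dS}
\end{equation}
The Ricci tensor varies as
\begin{equation}
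\delta R_{MN}=\tfrac12\,\hat\Delta h_{MN}+\nabla_{(M}V_{N)}\;,\qquad
V_N=\nabla^Ph_{PN}-\tfrac12\,\dd_Nh^P{}_P\;,
\end{equation}
where $\hat\Delta$ is the eleven-dimensional Lichnerowicz operator. As $\dd_t$ is
covariantly constant, $\hat\Delta h_{tM}=0$ and $V_t=\frac{im}2\Phi^i{}_i$. The
$tt$, $ti$ and $tu$ equations then give, in this order,
\begin{equation}
\Phi^i{}_i=0\;,\qquad V_i=0\;,\qquad V_u=\tfrac13\,\sigma\;.
\end{equation}
The symbols (\ref{chr}) drop out of the divergence of a tensor of the form
(\ref{lc}):
\begin{equation}
\nabla^Ph_{Pi}=im\,\chi_i+\nabla^j\Phi_{ij}\;,\qquad
\nabla^Ph_{Pu}=im\,\kappa+\nabla^j\chi_j\;.
\label{div}
\end{equation}
The constraints are therefore solved by
\begin{equation}
\chi_i=\frac im\,\nabla^j\Phi_{ij}\;,\qquad
\kappa=\frac im\left(\nabla^j\chi_j-\tfrac13\,\sigma\right)\;.
\label{chikappa}
\end{equation}

In the $ij$ equation, $\nabla_{(i}V_{j)}$ vanishes because $\Gamma^u_{ij}=0$. The
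symbols (\ref{chr}) connect a lower index $i$ of $h$ only to a lower index $t$,
and the curvature $R_{iuju}$ multiplies $h^{uu}$. All these terms vanish in our
gauge. The function $H$ enters only through $g^{tt}\dd_t^2=m^2H$, so that
\begin{equation}
(\Delta-m^2H)\,\Phi_{ij}=2\,\delta S_{ij}\;.
\end{equation}
By (\ref{dS}), this is the first component of (\ref{master}).

\subsection{Three-form fluctuations}

Since $h$ is traceless, the volume form is unperturbed. Varying the field
strength with all indices raised, we find
\begin{align}
\delta(G^{uijk})&=im\,A^{ijk}\;,&
\delta(G^{tijk})&=(d\beta+imHA+\Phi\cdot\omega)^{ijk}\;,\nonumber\\
\delta(G^{tuij})&=im\,\beta^{ij}\;,&
\delta(G^{ijkl})&=(dA)^{ijkl}\;,
\end{align}
with $d$ the exterior derivative of $Y$. We write the linearized equation as
$E^{NPQ}=0$, where $E^{NPQ}$ is the sum of $\nabla_M\,\delta(G^{MNPQ})$ and the
Hodge dual of $\pm G\wedge dc$.

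The form $G\wedge dc$ contains $du$, so it does not contribute to $E^{ujk}$. This
component reads $m^2\beta^{jk}-im\nabla_iA^{ijk}=0$, or
\begin{equation}
\beta=-\frac im\,d^\dagger A\;.
\label{beta}
\end{equation}
The component $E^{ijk}$ receives the term $-im\,du\wedge\omega\wedge dt\wedge A$
of $G\wedge dc$. With the appropriate orientation of $Y$ it reads
\begin{equation}
-im\,(d\beta+imHA+\Phi\cdot\omega)-d^\dagger dA+im*_Y(\omega\wedge A)=0\;.
\end{equation}
By (\ref{beta}), $-im\,d\beta=-dd^\dagger A$. We obtain the second component of
(\ref{master}).

\subsection{The remaining bosonic equations}

Conversely, take a solution of (\ref{master}) and define $\chi$, $\kappa$,
$\beta$ by (\ref{chikappa}), (\ref{beta}). We must show that the equations not
used so far hold as well.

The identity $d(d{*}G+\frac12G\wedge G)=0$ gives $\nabla_NE^{NPQ}=0$, that is
\begin{equation}
im\,E^{tPQ}=\nabla_iE^{iPQ}\;.
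\end{equation}
As $E^{ijk}=E^{ujk}=0$, it follows that $E^{tjk}=E^{tuk}=0$. The three-form
equation is thus fully satisfied.

The contracted Bianchi identity now applies to
$E_{MN}=\delta R_{MN}-\delta S_{MN}$. We know that $E_{tM}=E_{ij}=0$, so
$E_{MN}$ is traceless and hence divergence-free. Formula (\ref{div}), applied to
$E_{MN}$, gives $im\,E_{ui}=0$ and then $im\,E_{uu}=0$. This completes the
derivation for the bosons.

\subsection{Gravitino fluctuations}

The linearized gravitino equation is $R^M\equiv\Gamma^{MNP}\CD_N\psi_P=0$, with
\begin{equation}
\CD_M=\nabla_M+\Omega_M\;,\qquad
\Omega_M=\tfrac1{24}\,(3\,\Gsl\,\Gamma_M-\Gamma_M\Gsl)\;,\qquad
\Gsl=\tfrac1{4!}\,G_{MNPQ}\Gamma^{MNPQ}\;.
\end{equation}
It is equivalent to $\CE_M=0$, where
\begin{equation}
\CE_M=\Gamma^N(\CD_N\psi_M-\CD_M\psi_N)\;,\qquad
R^M=\CE^M-\tfrac12\,\Gamma^M\Gamma^N\CE_N\;.
\end{equation}
We use the frame $e^+=du$, $e^-=dt-\frac12H\,du$, in which
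$\{\Gamma^+,\Gamma^-\}=-2$ and $\Gsl=\Gamma^+\osl$. The only spin connection
besides that of $Y$ is proportional to $\dd_jH\,\Gamma^{+j}\,du$. Using
$(\Gamma^+)^2=0$ and $\Gamma^N\Gsl\,\Gamma_N=3\Gsl$, we find
\begin{equation}
\CD_-=\dd_t\;,\qquad\Gamma^N\Omega_N=-\tfrac1{12}\,\Gamma^+\osl\;,\qquad
\Omega_i=\Gamma^+W_i\;,\qquad
W_i=\tfrac1{24}\,(3\,\osl\,\Gamma_i+\Gamma_i\,\osl)\;.
\end{equation}

Local supersymmetry is fixed uniquely by $\psi_-=0$. The equation $\CE_-=0$ then
becomes
\begin{equation}
\Gamma^+\psi_++\Gamma^i\psi_i=0\;.
\label{gtrace}
\end{equation}
Split every spinor as $\psi=\psi'+\psi''$, with $\Gamma^-\psi'=0$ and
$\Gamma^+\psi''=0$. On the primed spinors the $\Gamma^i$ act as the $\gamma^i$.
Equation (\ref{gtrace}) says that $\gamma^i\psi'_i=0$, and it determines
$\psi'_+$ in terms of $\psi_i''$. With its help,
\begin{equation}
\CE_i=-im\,\Gamma^-\psi_i+\Dsl\psi_i
+\Gamma^+\left(-\tfrac{im}2\,H\psi_i-\tfrac1{12}\,\osl\,\psi_i
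+\Gamma^jW_i\,\psi_j\right)\;.
\end{equation}
The primed part of $\CE_i=0$ gives $\psi_i''=\frac i{2m}\Gamma^+\Dsl\psi_i'$.
Inserting this into the double-primed part, we get
\begin{equation}
(-\Dsl^2-m^2H)\,\psi_i'=\frac{im}{12}\left(3\,\gamma^j\osl\,\gamma_i\psi'_j
+\gamma^j\gamma_i\,\osl\,\psi'_j-2\,\osl\,\psi'_i\right)\;.
\label{ferm}
\end{equation}
For a gamma-traceless vector-spinor one has
\begin{equation}
\gamma^j\osl\,\gamma_i\psi_j=-2\,\osl\,\psi_i+2\gamma_i\zeta
-4\,\omega_{ijk}\gamma^j\psi^k\;,\qquad
\gamma^j\gamma_i\,\osl\,\psi_j=2\,\osl\,\psi_i-2\gamma_i\zeta\;.
\end{equation}
Both identities follow by moving $\gamma^j$ to the right with
$\{\gamma_j,\osl\}=\omega_{jkl}\gamma^{kl}$. They turn (\ref{ferm}) into the
third component of (\ref{master}), with $\psi'_i$ as the vector-spinor in $\Psi$.

The last unknown, $\psi''_+$, is determined by
\begin{equation}
0=\Gamma^+\CE_+=2im\,\psi_+''+\Gamma^+\Dsl\psi'_+
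-\Gamma^+\Gamma^j\Omega_+\psi_j\;.
\end{equation}
At this point $\Gamma^N\CE_N=0$, and $R^-$ is the only component of $R^M$ that
could be non-zero. Local supersymmetry implies an identity
$\nabla_MR^M+\tilde\Omega_MR^M=0$, in which $\tilde\Omega_M$ is a combination of
$\Gsl\,\Gamma_M$ and $\Gamma_M\Gsl$. Both products vanish for $M=-$, so the
identity reduces to $im\,R^-=0$. This establishes the result of Section~2.2.

\section{Type II supergravity without three-form flux}

\subsection{Flat transverse space}

Let $\omega=0$ and let $X$ be an open subset of $\bbR^{9-p}$. In Cartesian
coordinates $\Delta$ acts on each component separately, and (\ref{master})
becomes
\begin{equation}
(\nabla^2+m^2H)\,\Psi=0\;,\qquad\Psi\in{\bf44}+{\bf84}+{\bf128}\;.
\label{flat}
\end{equation}
This is the equation of a scalar minimally coupled to the Einstein frame metric.
{\em For every harmonic function $H$, linearized supergravity at $m\neq0$
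consists of exactly 256 copies of this scalar.} The sixteen supercharges lead one
to expect multiplets of this size. Equation (\ref{flat}) shows in addition that
there are no other modes.

Any solution of the scalar problem now solves the full one. Examples are the
Coulomb branch modes of \cite{Coul} and the Mathieu functions of the
asymptotically flat D3-brane \cite{GH}.

If $H$ is spherically symmetric, we expand in scalar harmonics of degree
$\ell=0,1,\dots$. For $p=1$, the $SO(8)$ content is
\begin{equation}
\bigoplus_{\ell\ge0}\;({\bf8_v}+{\bf8_s})\otimes({\bf8_v}+{\bf8_c})
\otimes(\ell000)\;.
\label{IIB}
\end{equation}
This is the type IIB spectrum of \cite{MS}. The level of a supermultiplet is the
orbital angular momentum of $\Psi$.

\subsection{Warped $AdS_{p+2}\times Z$ and stability}

Let $p\le4$ and $\td=7-p$. Let $Z$ be a compact Einstein manifold of dimension
$\td+1$ with ${\rm Ric}=\td\,g_Z$, and take
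\begin{equation}
ds_X^2=dr^2+r^2ds_Z^2\;,\qquad H=(L/r)^{\td}\;.
\end{equation}
The metric (\ref{brane}) is then conformal to $AdS_{p+2}\times Z$. In a radially
parallel orthonormal frame,
\begin{equation}
\Delta=-\dd_r^2-\frac{\td+1}r\,\dd_r+\frac{{\cal T}}{r^2}\;,
\end{equation}
with ${\cal T}$ a self-adjoint elliptic operator on $Z$. On an eigenspace
${\cal T}=\ell(\ell+\td)$, the master equation is Bessel's equation. Its
solutions are
\begin{align}
\Psi&=z^a\,[\,c_1J_\nu(mz)+c_2Y_\nu(mz)\,]\;,\nonumber\\
z&=\frac{2L^{\td/2}}{5-p}\,r^{-\frac{5-p}2}\;,\qquad
a=\frac{\td}{5-p}\;,\qquad\nu=\frac{2\ell+\td}{5-p}\;.
\label{bessel}
\end{align}
This holds for all bosonic and fermionic modes.

The Breitenlohner-Freedman condition is that all $\nu$ be real, or
${\cal T}\ge-\td^2/4$. By Hardy's inequality, this is equivalent to $\Delta\ge0$
on compactly supported fields. For $A$ and $\psi$ that is automatic. The
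Lichnerowicz operator of the cone is non-negative if and only if the Lichnerowicz
eigenvalues $\lambda$ of transverse traceless (TT) tensors on $Z$ obey
$\lambda\ge2\td-\td^2/4$ \cite{Kr}. The complete spectrum therefore satisfies the
Breitenlohner-Freedman condition if and only if
\begin{equation}
\lambda\ge\tfrac14\,(7-p)(p+1)\qquad\mbox{for all TT tensors on }Z\;.
\label{BF}
\end{equation}
This supplies the stability analysis asked for in \cite{MS}. The bound is the
same as the one for TT modes of Freund-Rubin vacua on $Z$ \cite{DNP,GHP}, so the
running dilaton does not change it. For the D-string it reads $\lambda\ge3$.

\subsection{Harmonics and scaling dimensions}

The index $\nu$ fixes the dimension of a bosonic operator only up to an integer,
since differential field redefinitions shift it \cite{MS}. The integer is fixed
by requiring that a source or an expectation value at zero momentum produce a
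finite fluctuation which is not pure gauge. Suppose that such a limit $m\to0$
requires the normalization
\begin{equation}
\Psi\simeq v\,m^{-b}\,z^{a+\nu}\qquad\mbox{or}\qquad
\Psi\simeq \jmath\;m^{b}\,z^{a-\nu}
\label{norm}
\end{equation}
of the decaying or the growing solution, respectively. The rescaling of $t$ and
$z$, combined with suitable rescalings of $u$ and $x^a$, multiplies the metric
(\ref{wave}) by a constant, and the orthonormal components of $\Psi$ carry no
weight under it. The expectation value $v$ therefore has dimension
\begin{equation}
E_0=a+\nu+b\;,
\end{equation}
and the source $\jmath$ has dimension $2a-E_0$. As usual, either one may be used
to read off $E_0$. This is the normalization of $E_0$ adopted in \cite{MS}.

We label the harmonics on $Z$ by a number $k$, defined through their eigenvalues
\begin{equation}
\mbox{coexact $s$-forms:}\quad(k+s)(k+\td-s)\;,\qquad
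\mbox{TT tensors:}\quad k(k+\td)+2\td\;.
\label{k}
\end{equation}
Non-constant functions are the case $s=0$. On the sphere $k$ is the usual
integer. We assume $k>2$, which excludes finitely many harmonics.

Say that a field on the cone has degree $w$ if its orthonormal components scale
as $r^w$. A harmonic field of degree $w$ is an eigenvector of ${\cal T}$, with
$w=\ell$ or $w=-\ell-\td$. Multiplying it by $r^{-2w-\td}$ gives the other static
solution, which we call its partner. By (\ref{k}), each harmonic on $Z$ has two
harmonic, divergence-free extensions $\eta$ to the cone, of degrees $k$ and
$-k-\td$. All other eigenvectors are built from these, because on a Ricci-flat
space $\Delta$ commutes with $d$, with the symmetrized gradient and with the
divergence. For symmetric tensors the resulting values of $\ell$ are those of
\cite{KrSz}. We find $b$ from (\ref{chikappa}) and (\ref{beta}), where each
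divergence comes with a factor $1/m$. There are three cases.

\paragraph{Divergence-free modes.}
The fields $\eta$ themselves have $\ell=k$. The decaying solution is a power
series in $m^2$ with divergence-free leading term, so $\chi$, $\kappa$ and
$\beta$ stay finite as $m\to0$. A coexact form or a TT tensor on $Z$ is not pure
gauge. Hence $b=0$.

\paragraph{Derivative modes.}
Let $\eta$ have degree $w$. Let $D\eta$ be $d\eta$ for an $s$-form, the
symmetrized gradient for a one-form, or $\nabla\nabla\eta$ for a function. The
number of derivatives is $n=1,1,2$. Then $D\eta$ is harmonic and traceless, of
degree $w-n$. Its partner is $r^xD\eta$, with $x=-2(w-n)-\td$. By homogeneity,
\begin{equation}
{\rm div}^n(r^xD\eta)=C\,r^{x-2n}\,\eta\;,\qquad
C=x(w+s)\;,\quad\tfrac12\,x(w-1)\;,\quad x(x-2)\,w(w-1)
\end{equation}
in the three cases. For $k>2$ the constant $C$ is non-zero, and $r^{x-2n}\eta$ is
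the other extension of the same harmonic.

Hence $m^n$ times the partner solution has a finite limit, consisting of
$\beta$, $\chi$ or $\kappa$ alone. For $n=1$ the limit is a non-closed form,
which cannot be gauged away. For $n=2$ it is a change $\delta H=\kappa$. This is
pure gauge only if it is generated by a Killing vector of the cone, which
requires $k=1$.

If $w=k$, then $\ell=k-n$ and the partner decays, so $b=-n$. If $w=-k-\td$, then
$\ell=k+n$ and the partner grows, so $b=n$.

\paragraph{Modes with exact divergence.}
Three kinds of modes are left, all with $\ell=k$.
\begin{itemize}
\item[(i)] Forms proportional to $dr\wedge d\eta$. Their Hodge duals on the cone
are coexact forms on $Z$ of rank $\td-s$, with the same value of $k$.
\item[(ii)] For $p>0$, the tensor $\Phi=\eta\,g_X$ with $\eta$ a function,
completed along $\bbR^p$ so as to be traceless.
\item[(iii)] The trace-free symmetrized gradient of the one-form $\xi$, where
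$\xi$ is the decaying partner of $d\eta$ for a function $\eta$ of degree $k$. It
has degree $-k-\td$ and divergence $(\frac12-\frac1{9-p})\,d\,{\rm div}\,\xi$.
\end{itemize}
In each case the divergence is a non-zero exact form $d\rho$ whose own divergence
vanishes. The pole $d\rho/m$ in $\beta$ or $\chi$ is removed by a gauge
transformation with parameter proportional to $e^{-imt}\rho/m$. This leaves a
finite term $dt\wedge du\wedge\rho$ in $c$, or $h_{tu}\propto\rho$, which static
gauge transformations cannot remove. Hence $b=0$.

\medskip

The list is complete, as one sees by counting. By the Hodge decomposition on
$Z$, an $s$-form on the cone contains coexact forms of ranks $s$, $s-1$, $s-2$
with multiplicities $1,2,1$. A traceless symmetric tensor contains TT tensors,
coexact one-forms and functions with multiplicities $1,2,3$. We have found just
these numbers of independent modes.

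In all cases $\ell=k+b$, and therefore
\begin{equation}
E_0=\frac{2k+(7-p)(b+2)}{5-p}\;.
\label{E0}
\end{equation}
To obtain the multiplicities, let $V$ be the vector of $SO(p)$. The pair
$(\Phi,A)$ decomposes on the cone into one traceless tensor, one three-form,
two-forms in $V$, one-forms in $V+\Lambda^2V$ and scalars in $S^2V+\Lambda^3V$.
The result is Table~\ref{tab}.

\begin{table}[ht]
\centering
\begin{tabular}{l|c|c|c}
\hline
harmonic on $Z$&$b=0$&$b=\pm1$&$b=\pm2$\\
\hline\hline
function&$1+V+S^2V+\Lambda^3V$&$V+\Lambda^2V$&$1$\\
coexact one-form&$1+V+\Lambda^2V$&$1+V$&\\
coexact two-form&$V$&$1$&\\
coexact three-form&$1$&&\\
TT tensor&$1$&&\\
\hline
\end{tabular}
\caption{\small Bosonic towers on warped $AdS_{p+2}\times Z$. The entries are
representations of the little group $SO(p)$, and occur once for each sign of
$b$. The dimensions are given by (\ref{E0}).}
\label{tab}
\end{table}

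For $Z=S^{8-p}$, (\ref{E0}) is the formula of \cite{BM}, where $b$ appears as a
boost weight. We have derived it from the field equations and for arbitrary $Z$.
On the sphere, the tower $b=-2$ has $E_0=2k/(5-p)$ and is dual to the chiral
primaries ${\rm Tr}\,\phi^{(I_1}\cdots\phi^{I_k)}$.

For $p=1$ we get $E_0=\frac k2+3+\frac32b$, and the five rows of the table
contain $7,6,3,1,1$ modes. These are the energies and multiplicities of
\cite{MS}. They include the fifth scalar of that paper, whose equation was
obtained there at zero momentum.

\section{Type IIA and type I strings}

The other two backgrounds of \cite{MS} are the type IIA fundamental string and
the type I D-string. The latter becomes the heterotic fundamental string after a
field redefinition. For any Ricci-flat eight-manifold $X$ and positive harmonic
function $H$, both have the string frame fields
\begin{equation}
ds^2=H^{-1}(-dt^2+dx^2)+ds_X^2\;,\qquad B=\pm H^{-1}dt\wedge dx\;,\qquad
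e^{2\phi}=H^{-1}\;.
\end{equation}
T-duality along $x$ gives the ten-dimensional wave $-2\,dt\,du+H\,du^2+ds^2_X$,
with constant dilaton and no flux \cite{HHS}. It is a solution of type IIB or of
heterotic supergravity, respectively. In the heterotic case the $n_v$ vector
multiplets are abelian at linear order, and the duality is an element of the
$O(1,1+n_v)$ symmetry of the nine-dimensional theory \cite{MaSch}.

On this wave all fields are free and decoupled. For $\omega=0$, the steps of
Section~3 do not depend on the dimension or on the rank of the form, and they
apply equally to a spinor without vector index. Each field thus reduces to its
light-cone components, which obey
\begin{equation}
\Delta\Psi=m^2H\,\Psi\;.
\label{strings}
\end{equation}
For the type IIB four-form we must also impose $F_5=*F_5$. Since
$F_{tijkl}=-imA_{ijkl}$, this requires $A$ to be self-dual on $X$. The condition
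is also sufficient. Indeed, $F_5-*F_5$ then solves the Maxwell equations and has
vanishing light-cone components, so it is zero.

The variable $\Psi$ therefore takes values in
\begin{equation}
\mbox{IIA:}\quad({\bf8_v}+{\bf8_s})\otimes({\bf8_v}+{\bf8_s})\;,\qquad
\mbox{I:}\quad({\bf8_v}+{\bf8_s})\otimes({\bf8_v}+n_v\cdot{\bf1})\;.
\end{equation}
For coincident strings in flat space we tensor with $(\ell000)$ and recover the
other two spectra of \cite{MS}. We also see why the type IIA spectrum is built
from two spinors of equal chirality and the type IIB spectrum (\ref{IIB}) from
opposite ones. Each is the light-cone content of the T-dual theory.

\section{Type II supergravity with three-form flux}

\subsection{Absence of tachyons}

Taking the inner product of (\ref{master}) with $\Psi$ gives
\begin{equation}
m^2\,\langle\Psi,H\Psi\rangle+m\,\langle\Psi,\CF\Psi\rangle
-\langle\Psi,\Delta\Psi\rangle=0\;.
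\label{quad}
\end{equation}
Suppose that $X$ has a parallel spinor $\epsilon$. The map
$\Phi_{ij}\mapsto\Phi_{ij}\gamma^j\epsilon$ then intertwines the Lichnerowicz
operator with $-\Dsl^2$ \cite{DWW}, so $\Delta$ is a sum of squares on all three
components. Consider any mode for which the integrals in (\ref{quad}) converge
and integration by parts produces no boundary term. Then (\ref{quad}) is a real
quadratic equation with non-negative discriminant. Hence $m$ is real, and there
is no tachyon among such modes. The flux need not preserve any supersymmetry.

\subsection{Glueballs of the cascading gauge theory}

For $p=3$, the bosonic part of (\ref{master}) consists of one equation of
spin~2, 27 of spin~1 and 42 of spin~0. The matrix $\CF$ annihilates the spin-2
components, which obey the scalar equation as expected. In the spin-1 sector,
$\Psi$ contains two one-forms $U$, $U'$ and a two-form on $X$. They come from
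$\Phi$ with one leg along $\bbR^3$, and from $A$ with two legs and one leg. By
(\ref{flux}), $\CF$ maps the one-forms to the two-form
\begin{equation}
-i\,(\iota_U\,\omega\pm\iota_{U'}{*_X}\omega)\;,
\label{spin1}
\end{equation}
and acts on the two-form by the adjoint map.

We compare this with the ten-dimensional computation of \cite{DMS}, which treats
the $SU(2)\times SU(2)$ invariant modes of the Klebanov-Strassler solution that
are odd under its $\mathbb{Z}_2$ symmetry. In this sector $U$ and $U'$ lie along
the two invariant one-forms $d\tau$ and $g^5$, and there are three two-forms.
This gives seven vectors, the number found in \cite{DMS}. For a unit vector $e$
one has $|\iota_e\omega|^2+|\iota_e{*_X}\omega|^2=|\omega|^2$. On these seven
fields, (\ref{spin1}) and (\ref{bgeq}) therefore predict
\begin{equation}
\tfrac12\,{\rm tr}\,\CF^2=2\,|\omega|^2=-2\,\nabla^2H\;.
\label{sum}
\end{equation}

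Set $P=\sinh2\tau-2\tau$ and $Q=\tau\coth\tau-1$. The background has
$H\propto I(\tau)$ and, on functions of $\tau$,
$\nabla^2\propto\sinh^{-2}\!\tau\,\dd_\tau K^2\sinh^2\!\tau\,\dd_\tau$, where
\begin{equation}
K=\frac{P^{1/3}}{2^{1/3}\sinh\tau}\;,\qquad
I'=-\frac{Q\,P^{1/3}}{\sinh^2\tau}\;.
\end{equation}
After their field redefinitions, equations (29), (33), (48), (49) and (54) of
\cite{DMS} take the form
\begin{equation}
\Psi''-{\cal V}\,\Psi+\tilde m^2\,\frac I{K^2}\,\Psi+\tilde m\,f\,\Psi=0\;.
\end{equation}
Here $\tilde m\propto m$, and ${\cal V}$ contains neither the warp factor nor the
flux. This is the structure of (\ref{master}). The matrix $f$ has eigenvalues
$0$, $\pm f_1$, and $\pm f_2$ twice, with
\begin{equation}
f_1=2^{2/3}K\;,\qquad f_2=\frac{2^{2/3}\,Q}{K^2\sinh^2\tau}\;.
\end{equation}
The normalization constants cancel in (\ref{sum}), which becomes
\begin{equation}
K^4\,(f_1^2+2f_2^2)=-\frac{2\,(K^2\sinh^2\!\tau\;I')'}{\sinh^2\tau}\;.
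\end{equation}
Using $Q'=P/(2\sinh^2\tau)$ and $(P/\sinh^2\tau)'=4Q/\sinh^2\tau$, both sides
equal $2^{-2/3}(P^2/\sinh^6\tau+8\,Q^2/\sinh^4\tau)$. The prediction is thus
satisfied for all $\tau$.

\section{Conclusions}

The KK spectra of the matrix string duals are a special case of one equation,
which holds for all the geometries (\ref{brane}). Warping enters it only through
the weight $H$, and flux only through an algebraic term linear in the mass.

Several questions lie outside our analysis. The derivation divides by $m$, so
exactly massless modes on the worldvolume need a separate treatment. The master
equation is local. It does not select boundary conditions at brane sources or
orientifold planes, nor does it include fields localized there. On cones, the
solution (\ref{bessel}) and the bound (\ref{BF}) cover all modes, but we have
fixed the shift $b$ only for bosonic harmonics with $k>2$. Finally, non-extremal
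branes are not dual to waves with a covariantly constant null vector, so the
method does not extend to finite temperature.

The duality of Section~2.3 is exact at the non-linear level for fluctuations that
share a rest frame. It may therefore also be useful for the cubic couplings of
KK modes, in particular for $p=0$, where this is no restriction.

\section*{Appendix: The flux matrix on the plane wave}

Section~3 does not use the positivity of $H$. It therefore applies to the
maximally supersymmetric wave,
\[
\omega=\mu\,dy^1\wedge dy^2\wedge dy^3\;,\qquad
H=-\tfrac{\mu^2}9\,y^Iy^I-\tfrac{\mu^2}{36}\,y^\alpha y^\alpha\;,
\]
with $I=1,2,3$ and $\alpha=4,\dots,9$. A dependence $e^{-iEu}$ is absorbed by a
shift of $t$, which sends $H\to H+2E/m$. Equation (\ref{master}) then describes a
harmonic oscillator with ground state energies $E=\mu-\frac12\CF$. From
(\ref{flux}) we find the following eigenvalues.

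\begin{center}
\begin{tabular}{l|c|c}
\hline
components&$\CF/\mu$&multiplicity\\
\hline\hline
$\Phi_{II}$ with $A_{123}$&$\pm2$&$1+1$\\
$\Phi_{I\alpha}$ with $A_{IJ\alpha}$&$\pm1$&$18+18$\\
$A_{\alpha\beta\gamma}$&$\pm1$&$10+10$\\
traceless $\Phi_{IJ}$ and $\Phi_{\alpha\beta}$, $A_{I\alpha\beta}$&$0$&$70$\\
\hline
$\psi_I=2\gamma_I\epsilon$, $\psi_\alpha=-\gamma_\alpha\epsilon$&$\pm\frac32$&$8+8$\\
$\gamma^I\psi_I=\gamma^\alpha\psi_\alpha=0$&$\pm\frac12$&$56+56$\\
\hline
\end{tabular}
\end{center}

The ground state energies are $E=n\mu/4$ with multiplicity $\binom8n$, for
$n=0,\dots,8$. This is the known spectrum of supergravity on this wave \cite{KY}.
The comparison involves every term of (\ref{flux}).

\end{document}
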